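\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{maintheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\HS}{\operatorname{HS}}

\title[Division by one factor at a time]
{Hilbert Functions of Products of Linear Forms:\\ Division by One Factor at a Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We shorten the proofs of the two principal theorems in Wang's paper on
split powers and inherited syzygies. The first concerns five $d$th
powers and one split power in four variables. Their quotient has
Fr\"oberg's predicted series for $d\le30$, and for large $d$ it has the
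predicted dimension in degrees at most $(11/5-\varepsilon)d$ or at
least $(73/32+\varepsilon)d$. One division lemma replaces the Lefschetz
and homological parts of the proof. Wang's table of modular ranks is
still needed, and we quote it without recomputing it. The second
theorem says that the Hilbert function of five general ternary products
$L_i^eM_i$, $e\ge36$, exceeds an explicit lower bound by at most $55$.
Here our proof is self-contained and gives more: for $e\ge20$ the
excess is at most $21$, and it is zero in all but at most four degrees.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

According to Fr\"oberg's conjecture~\cite{Froberg1985}, the Hilbert
series of a quotient by general forms is the complete intersection
formula, cut off at its first nonpositive coefficient. This is a theorem
in three variables~\cite{Anick1986} and for $n+1$ forms in $n$
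variables~\cite{Stanley1980}. Fr\"oberg, Lundqvist, Oneto, and
Shapiro~\cite{FLOS2018} asked whether products of linear forms attain
the same series. Wang~\cite{Wang2026} proved a positive result for a
\emph{split power} in four variables, and measured the failure caused
by \emph{inherited relations} in three variables.

This paper gives shorter proofs of both results. In each case we
restrict a relation to the zero set of one linear factor, bound what can
survive there, and divide the rest by that factor. In four variables
nothing survives, and the argument reduces to a finite rank computation
that we take from~\cite{Wang2026}. In three variables the surviving
space has an explicit bound, and the theorem follows by adding five such
bounds.

\subsection*{Conventions}
The field $k$ has characteristic zero, and $S$ is a standard graded
polynomial ring over $k$. We write $N(j)=\dim_kS_j$, which is zero for
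$j<0$, and $u_+=\max\{u,0\}$. For a power series, $[\,\cdot\,]_+$
deletes the first nonpositive coefficient and all later ones. The
\emph{predicted series} for $r$ forms of degree $d$ in $n$ variables is
$[(1-t^d)^r/(1-t)^n]_+$. The degree of a relation $\sum a_if_i=0$ is
the common degree of the terms $a_if_i$. \emph{General} linear forms
range over a nonempty Zariski-open set, which depends on the exponent
$e$ but not on the degree $q$.

\subsection{A split power in four variables}
Let $S=k[x_0,x_1,x_2,x_3]$, put $L_i=x_0+ix_1+i^2x_2+i^3x_3$ and
$D=x_0+x_3$, and consider
\begin{equation}\label{eq:ideal}
 I(d)=\bigl(L_1^d,\ L_2^d,\ L_3^d,\ L_4^d,\ L_5^d,\
 L_6^{\lceil d/2\rceil}D^{\lfloor d/2\rfloor}\bigr).
\end{equation}

\begin{maintheorem}[{\cite[Theorem~1]{Wang2026}}]\label{thm:split}
For $1\le d\le30$, the ring $S/I(d)$ has Hilbert series
$[(1-t^d)^6/(1-t)^4]_+$. Given $\varepsilon>0$, for all sufficiently
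large $d$ its dimension in degree $q$ is the predicted one whenever
\[
 q\le(11/5-\varepsilon)d\qquad\text{or}\qquad q\ge(73/32+\varepsilon)d.
\]
\end{maintheorem}

The proof rests on a monotonicity statement
(Proposition~\ref{prop:monotone}). If $q+1\le7d/3$ and the generators of
$I(d)$ have only Koszul relations in degree $q$, then this stays true
when $d$ is raised or $q$ is lowered. Lowering $q$ turns two ranks into
a whole Hilbert series. Raising $d$ fills the gaps between the exponents
$30p$ reached by Frobenius dilation.

In~\cite{Wang2026} these two steps are treated separately. They use the
strong Lefschetz theorem, a socle lemma, exact sequences of Koszul
homology, seven further rank checks on planes, and a second Frobenius
argument at an auxiliary prime. All of these are replaced here by
Lemma~\ref{lem:division}, which is proved by differentiation.

\subsection{Inherited relations in three variables}
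Now let $S=k[x,y,z]$. For linear forms $L_i,M_i$ put
\[
 I_e=(L_1^eM_1,\ldots,L_5^eM_5),\qquad J_e=(L_1^e,\ldots,L_5^e),
\]
and record the relations among the powers by their terms:
\[
 \mathcal Z_q=\Bigl\{(F_1,\ldots,F_5)\in S_q^{\,5}:
       L_i^e\mid F_i\text{ for all }i,\ \sum_iF_i=0\Bigr\}.
\]
Multiplication by $M_1\cdots M_5$ embeds $\mathcal Z_{q-5}$ in the
relations of degree $q$ among the products. Also $I_e\subseteq J_e$.
Hence each of
\begin{equation}\label{eq:bounds}
\begin{aligned}
 a_q&=N(q)-5N(q-e-1)+\dim_k\mathcal Z_{q-5},\\
 h_q&=N(q)-5N(q-e)+\dim_k\mathcal Z_q=\dim_k(S/J_e)_q
\end{aligned}
\end{equation}
is at most $\dim_k(S/I_e)_q$. Following Wang, set
$B_e(q)=\max\{a_q,h_q\}$.

\begin{maintheorem}\label{thm:ternary}
Let $e\ge20$ and let the five pairs $(L_i,M_i)$ be general. For every
integer $q$, with $\delta=4q-7e-5$, one has
\[
 0\le\dim_k(S/I_e)_q-B_e(q)\le(14-2|\delta|)_++(7-2|\delta|)_+ .
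\]
In particular, the difference is at most $21$, and it is zero whenever
$|\delta|\ge7$.
\end{maintheorem}

This contains \cite[Theorem~3]{Wang2026}, which gives for $e\ge36$ the
bound $55$, and equality for $q\le\lfloor(7e+5)/4\rfloor-2$, that is,
for $\delta\le-8$. The results of that paper leave about $e/4$ values
of the Hilbert function undetermined. At most four remain here.

Wang restricts a relation to the five lines $M_i=0$ simultaneously. The
restrictions are described by residues of rational functions, forty
matching conditions are shown to be independent, and the theorems of
Macaulay and Gotzmann handle the high degrees. We restrict to a single
line, divide the kernel by its equation, and pass to the next line one
degree lower. No matching conditions arise, and the estimate on one line
comes from the binomial theorem.

Theorem~\ref{thm:ternary} also shows that $S/I_e$ ends with a
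one-dimensional piece in degree $2e-2$ (Corollary~\ref{cor:terminal}).
For $e\ge20$ this replaces the computer-assisted sixth-order deformation
that proves \cite[Theorem~5]{Wang2026}. We do not recover the cases
$12\le e\le19$ of that theorem.

\subsection{Computer assistance}
We have not removed the computer from Theorem~\ref{thm:split}. Our proof
uses the $61$ ranks modulo $241$ reported in
\cite[Section~2.1]{Wang2026} and restated in~\eqref{eq:ranks}. We have
not rerun that calculation. In both proofs it carries most of the
content of the range $d\le30$, and two of the ranks are needed for large
$d$. What is simplified is the deduction of the theorem from these
ranks. Nothing else in~\cite{Wang2026} is assumed.
Theorem~\ref{thm:ternary} and Corollary~\ref{cor:terminal} use no
computation.

\subsection{Related work}
Boij and Lundqvist~\cite{BoijLundqvist2026} determined the Hilbert
series of $n+2$ equal powers of general linear forms, which for six
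powers in four variables is not the predicted one when $d\ge4$.
Shapiro~\cite{Shapiro2026} found that such defects can survive
additional factors. The dilation inequality of
Lemma~\ref{lem:dilation} is a case of a theorem of Dinh and
H\`a~\cite[Theorem~2.3]{DinhHa2026}. Our functionals are an affine form
of the duality of Emsalem and Iarrobino~\cite{EmsalemIarrobino1995}, and
the dimension count in Lemma~\ref{lem:conic} belongs to the known theory
of fat points on a conic~\cite{Catalisano1991}. We prove the cases that
we use.

Several ideas are Wang's. In four variables they are the seeds $30$ and
$32$, their dilation, and the use of factor planes to pass between
exponents. In three variables they are the specialization of all ten
forms to a conic, restriction to the lines $M_i=0$, and evaluation at
their intersections \cite[Proposition~8.5]{Wang2026}. The containment in
Lemma~\ref{lem:conic} is dual to \cite[Lemma~8.2]{Wang2026}, and
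Lemma~\ref{lem:line} lowers by one the bound per line
in~\cite[Lemma~8.4]{Wang2026}.

\subsection{Organization}
Section~\ref{sec:split} proves Theorem~\ref{thm:split}. Independently of
it, Section~\ref{sec:line} studies ternary relations on one line, and
Section~\ref{sec:uniform} deduces Theorem~\ref{thm:ternary}.
Section~\ref{sec:open} lists what remains open.

\section{Koszul relations for the split ideal}\label{sec:split}

In this section $S=k[x_0,x_1,x_2,x_3]$, and $f_1,\ldots,f_6$ are the
generators in~\eqref{eq:ideal}. Let $R_d(q)$ be the coefficient of $t^q$
in $(1-t^d)^6/(1-t)^4$, and let $Q_d$ be the least $q\ge0$ with
$R_d(q)\le0$. For $q<3d$,
\begin{equation}\label{eq:R}
 R_d(q)=N(q)-6N(q-d)+15N(q-2d).
\end{equation}
We shall need the bound
\begin{equation}\label{eq:Q}
 Q_d\le7d/3 .
\end{equation}
For $d=1$ one has $Q_1=1$. For $d\ge2$ take $q=\lfloor7d/3\rfloor$, so
that $u=(q+2)/d$ lies in $[7/3,3]$. Then
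$6R_d(q)=d^3\Gamma(u)+d(24-10u)$, where
$\Gamma(u)=u^3-6(u-1)^3+15(u-2)^3$. On this interval
$\Gamma'(u)=6(5u-9)(u-3)\le0$, so $6R_d(q)\le-26d^3/27+2d/3<0$.

\subsection{Division and monotonicity}
We use the auxiliary form $L_7$ along with $L_1,\ldots,L_6,D$. Any four
of these eight forms are linearly independent. Indeed, for distinct
$a,b,c\in\{1,\ldots,7\}$, the coefficients of $(t-a)(t-b)(t-c)$ define a
functional on $S_1$ with value $(i-a)(i-b)(i-c)$ at $L_i$ and value
$1-abc\ne0$ at $D$.

\begin{lemma}[Division]\label{lem:division}
Fix $i\in\{1,\ldots,6\}$, and let $b_j$, $j\ne i$, be forms of degree
$c$, where $3(c+1)\le d$. Let $h$ be a product of powers of those forms
among $L_1,\ldots,L_7,D$ that divide no $f_j$ with $j\ne i$. If $h$
divides $\sum_{j\ne i}b_jf_j$, then $h$ divides every $b_j$.
\end{lemma}
\begin{proof}
By removing one factor at a time, we may assume that $h$ is linear. Work
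in the polynomial ring $S/(h)$. There $\sum_{j\ne i}b_jf_j=0$, and any
three of the other seven forms are independent. We must show that each
$b_j$ is zero.

Fix $l\le5$ with $l\ne i$. Divide the four generators $f_j$,
$j\notin\{i,l\}$, into three nonempty groups, keeping $f_6$ alone if it
occurs. Each group involves at most two linear forms. Hence there are
derivations $\partial_1,\partial_2,\partial_3$ with constant
coefficients such that $\partial_a$ kills the $a$th group and
$\partial_aL_l=1$. They commute, and $\partial_a^{c+1}$ kills all forms
of degree $c$. So $\Theta=(\partial_1\partial_2\partial_3)^{c+1}$ kills
$b_jf_j$ for $j\notin\{i,l\}$, and therefore $\Theta(b_lL_l^d)=0$.

If $s\ge1$ and $L_l\nmid g$, then
$\partial_a(L_l^sg)=L_l^{s-1}(sg+L_l\partial_ag)$, and the last factor
is again not divisible by $L_l$. Since $\Theta$ is a product of at most
$d$ such derivations, $\Theta(b_lL_l^d)=0$ forces $b_l=0$. This holds
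for all $l\le5$ other than $i$. If $i\ne6$, we are left with
$b_6f_6=0$, so $b_6=0$ too.
\end{proof}

A relation $\sum a_if_i=0$ of degree $q$ is \emph{Koszul} if
$a_i=\sum_jb_{ij}f_j$ for a skew-symmetric matrix $(b_{ij})$ of forms of
degree $q-2d$.

\begin{proposition}\label{prop:monotone}
Suppose that $q+1\le7d/3$.
\begin{enumerate}
\item One has $\dim_k(S/I(d))_q\ge R_d(q)$, with equality exactly when
all relations of degree $q$ are Koszul.
\item If equality holds, then for all $d'\ge d$ and $q'\le q$ the
dimension of $(S/I(d'))_{q'}$ is $R_{d'}(q')$, and this is the predicted
value.
\end{enumerate}
\end{proposition}
\begin{proof}
The hypothesis says that $c=q-2d$ satisfies $3(c+1)\le d$.

(1) If $\sum_jb_{ij}f_j=0$, then Lemma~\ref{lem:division} shows that
every power of $L_7$ divides $b_{ij}$, so $b_{ij}=0$. The Koszul
relations thus form a space of dimension $15N(q-2d)$. The dimension of
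the quotient is $N(q)-6N(q-d)$ plus that of the space of all relations.
Now compare with~\eqref{eq:R}.

(2) Write the generators of $I(d')$ as $g_if_i$ and put $w=L_7^{q-q'}$.
The forms $w,g_1,\ldots,g_6$ are pairwise coprime. Let $\sum a_ig_if_i=0$
be a relation of degree $q'$. Multiplying it by $w$ gives a relation of
degree $q$ among the $f_i$, so
\[
 wg_ia_i=\sum_{j\ne i}b_{ij}f_j,\qquad b_{ij}=-b_{ji}.
\]
By Lemma~\ref{lem:division}, $wg_i$ divides $b_{ij}$, and by skew
symmetry so does $wg_j$. Hence $b_{ij}=wg_ig_jb'_{ij}$ with $(b'_{ij})$
skew-symmetric, and $a_i=\sum_jb'_{ij}\,g_jf_j$. The relation is Koszul,
and (1) gives the dimension $R_{d'}(q')$. This is the predicted value if
$q'<Q_{d'}$. Otherwise the same formula in degree $Q_{d'}$ shows that
the quotient vanishes there, hence also in degree $q'$, as predicted.
\end{proof}

\subsection{The finite range}
Let $H(d,q)$ be the dimension of the degree-$q$ part of
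$\FF_{241}[x_0,\ldots,x_3]/(f_1,\ldots,f_6)$. The Gaussian eliminations
reported in \cite[Section~2.1]{Wang2026} give
\begin{equation}\label{eq:ranks}
\begin{gathered}
 H(d,Q_d-1)=R_d(Q_d-1),\qquad H(d,Q_d)=0\qquad(1\le d\le30),\\
 H(32,70)=0 .
\end{gathered}
\end{equation}
In particular $Q_{30}=66$ and $H(30,65)=340$. The matrices there use the
coordinates $L_1,\ldots,L_4$, whose determinant is $12$, and the form
$6D$ in place of $D$. Neither change affects ranks modulo $241$.

\begin{proof}[Proof of Theorem~\ref{thm:split} for $d\le30$]
Reduction modulo a prime cannot increase the rank of an integer matrix,
so $\dim_k(S/I(d))_q\le H(d,q)$. By~\eqref{eq:ranks}, the quotient
vanishes from degree $Q_d$ on. By~\eqref{eq:Q},
Proposition~\ref{prop:monotone} applies at $q=Q_d-1$, and
\eqref{eq:ranks} forces equality in its first part. The second part
gives all degrees below $Q_d$.
\end{proof}

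\subsection{Large exponents}

\begin{lemma}[Dinh--H\`a]\label{lem:dilation}
Let $d$ be even. For all sufficiently large primes $p$ one has,
coefficient by coefficient,
\[
 \HS_{S/I(dp)}(t)\le\HS_{S/I(d)}(t^p)\Bigl(\frac{1-t^p}{1-t}\Bigr)^4 .
\]
\end{lemma}
\begin{proof}
The ring $S/I(d)$ is Artinian, so its Hilbert series is determined by
the ranks of finitely many integer matrices. It is therefore the same
over $\FF_p$ for large $p$. Since $d$ is even, $I(dp)$ is generated by
the $f_i^p$, which over $\FF_p$ equal $f_i(x_0^p,\ldots,x_3^p)$. The
polynomial ring is free over $\FF_p[x_0^p,\ldots,x_3^p]$ on the
monomials with all exponents below $p$. This gives equality over
$\FF_p$, and hence the inequality over $k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:split} for large $d$]
Let $p$ be the largest prime at most $d/30$, and $p'$ the least prime at
least $d/32$. By the prime number theorem, $66p/d\to11/5$ and
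$73p'/d\to73/32$. It suffices to treat $q<66p$ and $q\ge73p'$.

The series of $S/I(30)$ is congruent to $(1-t^{30})^6/(1-t)^4$ modulo
$t^{66}$. For the exponent $30$, the right side in
Lemma~\ref{lem:dilation} is therefore congruent to
$(1-t^{30p})^6/(1-t)^4$ modulo $t^{66p}$. So equality holds in
Proposition~\ref{prop:monotone}(1) for the exponent $30p$ and the degree
$66p-1$. As $d\ge30p$, part~(2) settles every $q<66p$.

The series of $S/I(32)$ has degree at most $69$ by~\eqref{eq:ranks}. By
Lemma~\ref{lem:dilation}, that of $S/I(32p')$ has degree at most
$69p'+4(p'-1)<73p'$. Since $I(32p')\subseteq I(d)$, the ring $S/I(d)$
vanishes from degree $73p'$ on. Finally $73/32<7/3$, so for large $d$
Proposition~\ref{prop:monotone}(1) gives $R_d(73p')\le0$. The predicted
series thus vanishes in the same degrees.
\end{proof}

\section{Relations among five powers on one line}\label{sec:line}

From now on $S=k[x,y,z]$ and $e\ge20$. Put $L(t)=x+ty+t^2z$, and let
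$L_i=L(t_i)$ for distinct $t_1,\ldots,t_5\in k$. For a degree $q$ write
\[
 m=q-e+1,\qquad \tau=5m-2q=3q-5e+5 .
\]

\subsection{Relations as functionals}
Assume $q\ge e$. Let $A=k[X,Y]$, and let $A_{\le q}$ consist of the
polynomials of degree at most $q$. Put
\[
 C=Y-X^2,\qquad P=\prod_{i=1}^5(X-t_i),\qquad
 \mathfrak m_i=(X-t_i,\,Y-t_i^2),\qquad
 \mathfrak a=(P,C)=\prod_{i=1}^5\mathfrak m_i .
\]
A linear functional $\xi_i$ on $A/\mathfrak m_i^m$, applied to
coefficients, defines a form
\[
 F_i=\xi_i\bigl((x+Xy+Yz)^q\bigr)
    =\xi_i\Bigl(\bigl(L_i+(X-t_i)y+(Y-t_i^2)z\bigr)^q\Bigr).
\]
Expanding the last expression in the monomials $L_i^{q-a-b}y^az^b$ shows
that $\xi_i\mapsto F_i$ is an isomorphism onto $L_i^eS_{q-e}$, and that
\begin{equation}\label{eq:restriction}
 F_i|_{z=0}=0\quad\Longleftrightarrow\quad \xi_i|_{k[X]}=0 .
\end{equation}
By the Chinese remainder theorem, giving $\xi_1,\ldots,\xi_5$ is the
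same as giving the functional $\xi=\sum\xi_i$ on $A/\mathfrak a^m$. The
first expression for $F_i$ shows that $\sum F_i=0$ exactly when $\xi$
kills $A_{\le q}$. Thus
\[
 \mathcal Z_q\cong(A/U)^*,\qquad U=A_{\le q}+\mathfrak a^m .
\]

\begin{lemma}\label{lem:conic}
For $e\le q\le2e-1$ one has
\[
 \dim_k\mathcal Z_q=\sum_{j=0}^{m-1}(\tau-1-j)_+,\qquad
 C^{(\tau-1)_+}A\subseteq U .
\]
In particular, for every $q\le2e-2$ the dimension of $\mathcal Z_q$ is
$\tau(\tau-1)/2$ if $\tau\ge0$, and zero otherwise.
\end{lemma}
\begin{proof}
Filter $A=k[X,C]$ by the ideals $C^jA$, and identify each
$C^jA/C^{j+1}A$ with $k[X]$. Since $C^mA\subseteq U$, only the layers
$0\le j<m$ matter, and for these $2j\le q$. In layer $j$, the spaces
$A_{\le q}\cap C^jA=C^jA_{\le q-2j}$ and $\mathfrak a^m\cap C^jA$ have
images
\[
 k[X]_{\le2q-4j}\qquad\text{and}\qquad P^{m-j}k[X].
\]
Note that $\deg P^{m-j}-(2q-4j+1)=\tau-1-j$. For $j\ge\tau-1$ the two
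images therefore span $k[X]$, which proves the containment.

For $j<\tau-1$ they meet in zero, and their sum has codimension
$\tau-1-j$. This sum is the whole image of $U\cap C^jA$. Indeed, let
$f\in A_{\le q}$ and $g\in\mathfrak a^m$ satisfy $f+g\in C^jA$. No
cancellation is possible in an earlier layer, so both $f$ and $g$ lie in
$C^jA$. Adding the codimensions gives $\dim_kA/U$.

For the last assertion, $q\le2e-2$ implies $\tau-1\le m$. If $q<e$,
then $\tau<0$ and $\mathcal Z_q=0$.
\end{proof}

\subsection{The restriction to a line}
For $s\in k$ and $1\le j\le5$, restrict relations componentwise and put
\[
 W_{j,q}(s)=\bigl\{F|_{L(s)=0}:\ F\in\mathcal Z_q,\ L(s)\mid F_j\bigr\}.
\]

\begin{lemma}\label{lem:line}
Let $q\le2e-2$ and $n=8q-14e+8$. For all but finitely many $s$, the
space $W_{j,q}(s)$ has dimension at most $n_+$, and for each $i\ne j$
its elements with zero $i$th component form a subspace of dimension at
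most $(n-4)_+$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:conic} we may assume $\tau\ge2$. Then $m\ge2e/3>5$.

We first choose coordinates. For $s\notin\{t_1,\ldots,t_5\}$, put
\[
 t'=\frac1{t-s}-\frac15\sum_{i=1}^5\frac1{t_i-s}.
\]
This M\"obius transformation of the conic comes from a linear change of
$x,y,z$. Up to scalars, that change sends $L(t)$ to $L(t')$ and $L(s)$
to $z$. As a rational function of $s$, the parameter $t'_j$ has a pole
at $t_j$, so it has finitely many zeros. Excluding them, we may assume
that the line is $z=0$, that $\sum t_i=0$, and that $t_j\ne0$.

Put $K=\tau-2$ and $\nu=q-K+1=5e-2q-2$. We claim that
\begin{equation}\label{eq:monomials}
 1,\ X,\ \ldots,\ X^{2\nu-2},\ X^{2\nu}\in U .
\end{equation}
Write $a=2b+\epsilon$ with $\epsilon\in\{0,1\}$. Since
$C^{K+1}A\subseteq U$,
\[
 X^a=X^\epsilon(Y-C)^b\equiv
 \sum_{l=0}^{\min(b,K)}(-1)^l\binom bl X^\epsilon Y^{b-l}C^l \pmod U .
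\]
The $l$th term has degree $\lceil a/2\rceil+l$. For $a\le2\nu-2$ this is
at most $q$, so $X^a\in U$. For $a=2\nu$, the only term of degree above
$q$ is a multiple of $Y^{r+1}C^K$, where $r=q-2K=10e-5q-6>0$. Now
$P^{m-K}$ is monic of degree $5(m-K)=2r+2$, and it has no term
$X^{2r+1}$ because $\sum t_i=0$. Replacing $X^2$ by $Y$ gives
$P^{m-K}\in Y^{r+1}+A_{\le r}+CA$. After multiplication by $C^K$,
\[
 Y^{r+1}C^K\in\mathfrak a^m+A_{\le q}+C^{K+1}A=U .
\]
This proves~\eqref{eq:monomials}.

Let $F\in\mathcal Z_q$ with $z\mid F_j$, and put $\eta=\xi|_{k[X]}$.
Each $\xi_i|_{k[X]}$ kills the multiples of $(X-t_i)^m$, so $\eta$
determines these five functionals by the Chinese remainder theorem.
By~\eqref{eq:restriction}, $W_{j,q}(s)$ is isomorphic to the space of
the resulting $\eta$, and $\xi_j|_{k[X]}=0$. Hence $\eta$ kills the
$2\nu$ monomials in~\eqref{eq:monomials} and all multiples of
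\[
 G=\prod_{i\ne j}(X-t_i)^m=X^{4m}+mt_jX^{4m-1}+\cdots .
\]
Here $4m-2\nu=n$. If $n>0$, the monomials are independent in $k[X]/(G)$,
which leaves dimension at most $n$. If $n<0$, they span $k[X]/(G)$. If
$n=0$, they also span it, because $mt_j\ne0$. This proves the first
bound.

If $z\mid F_i$ as well, then $\eta$ kills the multiples of
$G/(X-t_i)^m$, which has degree $3m$. The monomials
$1,\ldots,X^{2\nu-2}$ then leave dimension at most
$(3m-2\nu+1)_+=(n-m+1)_+\le(n-4)_+$.
\end{proof}

\section{The Hilbert function of five products}\label{sec:uniform}

\subsection{Removing the five factors}
Take $M_i=L(s_i)$, and for $0\le j\le5$ put
\[
 \mathcal Z^j_q=\{F\in\mathcal Z_q:\ M_i\mid F_i\text{ for }1\le i\le j\}.
\]
Then $\mathcal Z^0_q=\mathcal Z_q$. If the ten parameters $s_i,t_i$ are
distinct, $\mathcal Z^5_q$ is the space of relations among the products
$L_i^eM_i$.

\begin{proposition}\label{prop:five}
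One can choose $s_1,\ldots,s_5$ so that the ten parameters are distinct
and, for every $q\le2e-2$,
\[
 \dim_k\mathcal Z^5_q-\dim_k\mathcal Z_{q-5}
 \le\sum_{l=-2}^{2}(2\delta+7l)_+,\qquad \delta=4q-7e-5 .
\]
\end{proposition}
\begin{proof}
The lines $M_i=0$ and $M_j=0$ meet at $p_{ij}=[s_is_j:-s_i-s_j:1]$. For
$i\le j$, let $W^i_{j,q}$ consist of the elements of $W_{j,q}(s_j)$
whose $l$th component vanishes at $p_{lj}$ for every $i\le l<j$. This
space depends only on $s_i,\ldots,s_j$. We choose $s_5,s_4,\ldots,s_1$
in this order so that
\begin{equation}\label{eq:cut}
 \dim_kW^i_{j,q}\le\bigl(8q-14e+8-(j-i)\bigr)_+
 \qquad(1\le i\le j\le5,\ q\le2e-2).
\end{equation}

Consider the choice of $s_i$. For $j=i$, Lemma~\ref{lem:line}
gives~\eqref{eq:cut} outside a finite set of values, and we exclude all
the exceptional values of that lemma. Let $j>i$. If the $i$th component
is zero throughout $W^{i+1}_{j,q}$, then~\eqref{eq:cut} follows from the
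second bound of Lemma~\ref{lem:line}, since $j-i\le4$. Otherwise some
element has a nonzero binary form as its $i$th component. This form
vanishes at $p_{ij}$ for only finitely many $s_i$, and for any other
value $\dim_kW^i_{j,q}=\dim_kW^{i+1}_{j,q}-1$. Only the degrees
$e\le q\le2e-2$ impose conditions. So each step excludes finitely many
values, and we can also keep the parameters distinct.

Restriction to $M_j=0$ maps $\mathcal Z^j_q$ into $W^1_{j,q}$. Its
kernel is $M_j\mathcal Z^{j-1}_{q-1}$, because $M_j$ is coprime to the
other nine linear forms. Therefore
\[
 \dim_k\mathcal Z^j_q-\dim_k\mathcal Z^{j-1}_{q-1}\le(8q-14e+9-j)_+ .
\]
With $q-5+j$ in place of $q$, the right side becomes
$(2\delta+7(j-3))_+$. Summing over $j=1,\ldots,5$ proves the
proposition.
\end{proof}

\subsection{Proof of the bound}

\begin{proof}[Proof of Theorem~\ref{thm:ternary}]
The lower bound was explained at~\eqref{eq:bounds}. For the upper bound,
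first take the forms of Proposition~\ref{prop:five} and $q\le2e-2$.
Counting relations gives
\begin{equation}\label{eq:excess}
 \dim_k(S/I_e)_q-a_q=\dim_k\mathcal Z^5_q-\dim_k\mathcal Z_{q-5}
 \le\sum_{l=-2}^{2}(2\delta+7l)_+ .
\end{equation}
For $\delta\le0$ only $l=1,2$ contribute, and this is the required
estimate.

If $\delta>0$, then $q\ge e$ and $\tau>0$. Passing from $q$ to $q-5$
lowers $\tau$ by $15$, and a product of two consecutive integers is
nonnegative. So Lemma~\ref{lem:conic} gives
\[
 a_q-h_q\le5m+\frac{(\tau-15)(\tau-16)}2-\frac{\tau(\tau-1)}2
 =-10\delta=-\sum_{l=-2}^{2}(2\delta+7l).
\]
Add this to~\eqref{eq:excess} and use $u_+-u=(-u)_+$. The result is
\begin{equation}\label{eq:upper}
 \dim_k(S/I_e)_q-h_q\le(14-2\delta)_++(7-2\delta)_+ ,
\end{equation}
which is again the required estimate.

Now let the pairs be general. The coefficient points of the $L_i$ are
five distinct $k$-points of a smooth conic. After scaling and a change
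of coordinates, the $L_i$ thus have the form $L(t_i)$. By
Lemma~\ref{lem:conic}, the numbers $a_q$ and $h_q$ for $q\le2e-2$ are
the same as for the special forms above. The dimension of $(S/I_e)_q$ is
upper semicontinuous in the pairs. Hence both estimates hold on one
nonempty open set in the finitely many degrees $0\le q\le2e-2$.

At $q=2e-2$ we have $\delta=e-13\ge7$, so \eqref{eq:upper} shows that
$I_e$ and $J_e$ agree in this degree. As $J_e$ is generated in degree
$e$, they agree in all higher degrees. There
$\dim_k(S/I_e)_q=h_q\le B_e(q)$, which completes the proof.
\end{proof}

\begin{corollary}\label{cor:terminal}
For $e\ge20$ and general pairs, $(S/I_e)_{2e-2}$ has dimension one and
$(S/I_e)_q=0$ for $q\ge2e-1$. Hence $S/I_e$ has regularity $2e-2$.
\end{corollary}
\begin{proof}
In these degrees the dimension is $h_q$, as just shown. By
Lemma~\ref{lem:conic},
\begin{align*}
 h_{2e-2}&=\binom{2e}2-5\binom e2+\binom{e-1}2=1,\\
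 h_{2e-1}&=\binom{2e+1}2-5\binom{e+1}2+\frac{e(e+3)}2=0.\qedhere
\end{align*}
\end{proof}

\section{Open problems}\label{sec:open}

\subsection*{The split ideal without computation}
Wang asks whether $S/I(d)$ has the predicted series for all $d$. By
Proposition~\ref{prop:monotone} and~\eqref{eq:Q}, it is enough for each
$d$ to check the degrees $Q_d-1$ and $Q_d$. We do not know how to obtain
even the values $H(30,65)$ and $H(32,70)$, or their analogues over $k$,
without a computer.

\subsection*{The remaining ternary degrees}
Wang also asks whether $B_e$ is the generic Hilbert function. For
$e\ge20$ this is now open only when $|4q-7e-5|\le6$. These are exactly
the degrees in which the five numbers $2\delta+7l$ take both signs. An
exact answer there requires more than a separate bound on each line.

\section*{Disclosure of automated assistance}
The arguments and text of this paper were produced by Claude, an AI
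system made by Anthropic. No programs were run in its preparation.

\begin{thebibliography}{99}

\bibitem{Anick1986}
D.~J. Anick, \emph{Thin algebras of embedding dimension three},
J. Algebra \textbf{100} (1986), 235--259.

\bibitem{BoijLundqvist2026}
M.~Boij and S.~Lundqvist, \emph{On the Hilbert series of ideals
generated by powers of general linear forms}, arXiv:2608.22823 (2026).

\bibitem{Catalisano1991}
M.~V. Catalisano, \emph{``Fat'' points on a conic},
Comm. Algebra \textbf{19} (1991), 2153--2168.

\bibitem{DinhHa2026}
T.~H. Dinh and T.~H. H\`a, \emph{Frobenius dilation of Hilbert
functions, Demailly's conjecture, and varieties of powers},
arXiv:2609.06767 (2026).

\bibitem{EmsalemIarrobino1995}
J.~Emsalem and A.~Iarrobino, \emph{Inverse system of a symbolic
power,~I}, J. Algebra \textbf{174} (1995), 1080--1090.

\bibitem{Froberg1985}
R.~Fr\"oberg, \emph{An inequality for Hilbert series of graded
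algebras}, Math. Scand. \textbf{56} (1985), 117--144.

\bibitem{FLOS2018}
R.~Fr\"oberg, S.~Lundqvist, A.~Oneto, and B.~Shapiro, \emph{Algebraic
stories from one and from the other pockets}, Arnold Math. J.
\textbf{4} (2018), 137--160.

\bibitem{Shapiro2026}
B.~Shapiro, \emph{Generic $\mu$-power ideals, fat points, and symbolic
powers}, arXiv:2609.27965 (2026).

\bibitem{Stanley1980}
R.~P. Stanley, \emph{Weyl groups, the hard Lefschetz theorem, and the
Sperner property}, SIAM J. Algebraic Discrete Methods \textbf{1} (1980),
168--184.

\bibitem{Wang2026}
Q.~Wang, \emph{Fr\"oberg's conjecture for products of linear forms:
split powers and inherited syzygies}, arXiv:2608.24797 (2026).

\end{thebibliography}

\end{document}
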